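# The classification of braided generalized near-group categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siehler classified the braidings on Tambara–Yamagami categories, which have one noninvertible simple object. We allow any number of noninvertible simple objects, permuted transitively by the invertible ones. We classify all such braided fusion categories of integer Frobenius–Perron dimension up to braided equivalence, with explicit models and complete invariants. Together with Schopieray's theorem on the irrational case, this completes the classification of braided generalized near-group categories in characteristic zero. As applications, we disprove a conjecture of Schopieray on their fusion rules and answer a question raised by Siehler.

## 1. Introduction

The ground field $k$ is algebraically closed. A fusion category that is not pointed is called

- *near-group* if it has exactly one noninvertible simple object;
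- *generalized near-group* if the invertible objects act transitively on the noninvertible simple objects;
- *generalized Tambara–Yamagami* (generalized TY) if every product of two noninvertible simple objects is a sum of invertible objects [L].

Generalized TY categories are generalized near-group categories. Those that are near-group are the TY categories of [TY].

### 1.1. Previous results

Siehler [Si] classified the braidings and twists on TY categories. Their braided equivalences were studied in [Ga, Sc1]. Thornton [T1] classified the remaining braided near-group categories.

For braided generalized near-group categories in characteristic zero, the following was known.

- The symmetric and nondegenerate cases are due to Thornton [T2] and Natale [N].
- Dong, Natale and Sun [DNS] described the braided extensions of pointed categories of rank two.
- Dong and Sun [DS] treated the slightly degenerate case. They also expressed braided generalized TY categories as equivariantizations.
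- Schopieray [Sc2, §3] proved that if $\operatorname{FPdim}\mathcal C\notin\mathbb Z$, then $\mathcal C$ is the product of a pointed braided category and the adjoint subcategory of a quantum $\mathfrak{sl}_2$ category with $\ell=5$ or $8$. These have the Fibonacci and $PSU(2)_6$ fusion rules.

The case of integer dimension was left open in [Sc2], with a conjecture on the fusion rules of braided generalized TY categories. Davydov and Nikshych [DN] describe braided graded extensions in general by obstruction classes and torsors. To my knowledge, no explicit classification of the present class has been derived from that theory.

### 1.2. New results

Let $\mathcal C$ be a braided fusion category with braiding $c$. Write its group $G$ of invertible objects additively, and write $hY$ for $h\otimes Y$. The scalars $q(h)=c_{h,h}$ define a quadratic form on $G$, with bicharacter $b(h,h')=q(h+h')/q(h)q(h')$. For simple $Y$, let $\beta_Y(h)$ be the scalar $c_{Y,h}c_{h,Y}$.

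Suppose that $\mathcal C$ is generalized TY and that $X$ is a noninvertible simple object. Then $X\otimes X=\bigoplus_{g\in D_X}g$, where $D_X$ is a coset of the stabilizer of $X$. Let $R_X(g)$ be the scalar by which $c_{X,X}$ acts on the summand $g$.

**Definition.** A *datum* $(G,q,D,\beta,R)$ consists of a finite abelian group $G$ with a quadratic form $q$, a coset $D$ of a subgroup $\Gamma\ne0$ with $2\Gamma=0$, a character $\beta$ of $G$, and a function $R:D\to k^\times$. Writing $\Sigma R$ for the sum of the values of $R$, we require:

- **(D1)** $\beta^2=b(g,\cdot)$ and $\beta(g)=q(g)$ for all $g\in D$.
- **(D2)** There is a nondegenerate bicharacter $\chi$ on $\Gamma$ such that, for all $g\in D$ and $\gamma,\gamma'\in\Gamma$,
$$R(g+\gamma+\gamma')R(g)=\chi(\gamma,\gamma')R(g+\gamma)R(g+\gamma').$$
- **(D3)** $(R(g)\,\Sigma R)^2=|\Gamma|\,q(g)$ for all $g\in D$.

An isomorphism of data is a group isomorphism preserving $q,D,\beta,R$. The *shift* of a datum by $h\in G$ is
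$$(G,\ q,\ D+2h,\ \beta\, b(h,\cdot),\ R'),\qquad R'(g+2h)=q(h)\beta(h)R(g).$$

**Theorem A.** *In characteristic $2$ there are no braided generalized TY categories. In every other characteristic the following hold.*

1. *For each pair $(\mathcal C,X)$ as above, $(G,q,D_X,\beta_X,R_X)$ is a datum. Every datum arises in this way.*
2. *Isomorphism classes of braided equivalences $\mathcal C\to\mathcal C'$ taking $X$ to $X'$ correspond bijectively to isomorphisms of the associated data.*
3. *Replacing $X$ by $hX$ shifts the datum by $h$. Hence braided generalized TY categories, up to braided equivalence, correspond bijectively to data up to isomorphism and shift.*
4. *$\mathcal C$ has exactly $|U/2U|$ ribbon structures, where $U=(G\oplus\mathbb Zx)/\langle 2x-g:g\in D_X\rangle$.*

Siehler's theorem is the case $G=\Gamma$, and we use it in the proof.

Now let $\operatorname{char}k=0$. Call $(\mathbb F,\omega)$ an *allowed pair* if $\mathbb F$ is a finite field with $|\mathbb F|\geq3$, $\omega\in k^\times$, and
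$$\omega^3=1\ \text{ if }|\mathbb F|=3,\qquad \omega^2=1\ \text{ if }|\mathbb F|=4,\qquad \omega=1\ \text{ otherwise}.$$
Let $q_\omega$ be the quadratic form on $(\mathbb F,+)$ equal to $\omega$ on every nonzero element. Let $\mathcal N(\mathbb F,\omega)$ be the $\mathbb F^\times$-equivariantization of the pointed braided category with this form. The action exists and is unique (§4.2).

**Theorem B.** *Let $\operatorname{char}k=0$. The braided generalized near-group categories of integer Frobenius–Perron dimension that are not generalized TY are exactly the quotients*
$$\big(\mathcal N(\mathbb F,\omega)\boxtimes\mathcal C(G,q)\big)\big/\{(\psi,-\iota\psi)\}.$$
*Here $(\mathbb F,\omega)$ is an allowed pair, $\mathcal C(G,q)$ is a pointed braided category, and $\iota:\operatorname{Hom}(\mathbb F^\times,k^\times)\to G$ is an injective homomorphism with $q(h+\iota\psi)=q(h)$ for all $h,\psi$.*

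*Two such categories are braided equivalent if and only if $\omega=\omega'$ and there are a field isomorphism $\mathbb F\cong\mathbb F'$ and an isometry $(G,q)\cong(G',q')$ that identify $\iota$ with $\iota'$.*

The quotient is defined in Lemma 2.2. Theorems A and B and Schopieray's theorem together cover all braided generalized near-group categories in characteristic zero.

**Corollary C.** *Let $\operatorname{char}k\ne2$. Let $D$ be a coset of a nonzero subgroup $\Gamma$ of a finite abelian group $G$. Consider the commutative fusion ring with basis $G\sqcup\{hX:h\in G/\Gamma\}$ and $X^2=\sum_{g\in D}g$. It has a braided categorification if and only if $2\Gamma=0$ and either $|\Gamma|$ is a square or $\Gamma\not\subset2G$.*

Schopieray conjectured that, up to products with pointed fusion rings, only the rings $R(m,n)$ of [Sc2, Example 3] occur. Those rings satisfy $\Gamma\cap2G=0$, and pointed factors do not affect this condition. Corollary C therefore disproves the conjecture: take $G=\mathbb Z/4\times(\mathbb Z/2)^j$ with $j\ge1$, and let $\Gamma$ be its $2$-torsion subgroup.

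In [Si, Remark 1.4(3)], Siehler suggested that allowing two mutually dual noninvertible objects might enlarge the list of possible groups. We find the exact list, with no transitivity assumption.

**Theorem D.** *Let $\operatorname{char}k=0$. Consider braided fusion categories with exactly two noninvertible simple objects, dual to each other. The groups of invertible objects that occur are exactly*
$$(\mathbb Z/2)^{j+1},\qquad \mathbb Z/4\times(\mathbb Z/2)^j,\qquad (\mathbb Z/3)^{2j}\qquad(j\ge1),$$
*and the cyclic groups of order $(N-1)/2$, where $N\geq7$ is a prime power with $N\equiv3\pmod 4$.*

*For $(\mathbb Z/2)^{j+1}$ there are $8$ braided equivalence classes if $j$ is odd and $16$ if $j$ is even. For $\mathbb Z/4\times(\mathbb Z/2)^j$ there are $16$ if $j=1$, $8$ if $j$ is even, and $24$ if $j\ge3$ is odd.*

To prove Theorem A, we take a fiber product with a pointed category and divide by a diagonal subgroup. This reduces $\mathcal C$ to a TY category, and the operation can be reversed. The construction extends the $N$-Ising construction of [DNS] and resembles the product of modular extensions in [LKW].

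## 2. Preliminaries

We use [EGNO] for general facts. By Joyal and Street [JS], every pointed braided fusion category is equivalent to the category $\mathcal C(A,Q)$ attached to its quadratic form. Every quadratic form occurs. Isomorphism classes of braided equivalences between these categories correspond to isometries. The category $\mathcal C(A,1)$ consists of $A$-graded vector spaces with the trivial constraints.

In any braided fusion category, the hexagon axioms show that $\beta_Y$ is a character of $G$, that $\beta_h=b(h,\cdot)$, and that
$$\beta_W=\beta_Y\beta_Z\quad\text{for every simple }W\subset Y\otimes Z.\tag{1}$$
In particular $\beta_{Y^*}=\beta_Y^{-1}$.

**Lemma 2.1.** *Let $Y$ be simple and let $\gamma,g\in G$.*

*(a) If $\gamma Y\cong Y$, then $b(\gamma,\cdot)=1$ and $\beta_Y(\gamma)=q(\gamma)=\pm1$.*

*(b) If $g\subset Y\otimes Y$, then $\beta_Y^2=b(g,\cdot)$ and $\beta_Y(g)=q(g)$.*

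*Proof.* The first assertions of (a) and (b) follow from (1). Put
$$t(Y)=\mathrm{ev}_Y\circ c_{Y,Y^*}\circ\mathrm{coev}_Y\in k.$$
This is nonzero, because the category is semisimple and $\mathbf 1$ occurs exactly once in $Y\otimes Y^*$. Applying the duality functor gives $t(Y^*)=t(Y)$.

For $h\in G$, naturality of $c_{h,-}$ with respect to $\mathrm{ev}_h$ gives
$$q(h)\,(\mathrm{ev}_h\, c_{h,h^*})\otimes\mathrm{id}_h=\mathrm{id}_h\otimes\mathrm{ev}_h.$$
Composing with $\mathrm{coev}_h\otimes\mathrm{id}_h$ gives $t(h)=q(h)^{-1}$.

The diagram for $t(hY)$ has two mixed crossings, $c_{h,Y^*}$ and $c_{Y,h^*}$. Substitute $c_{Y,h^*}=\beta_Y(h)^{-1}c_{h^*,Y}^{-1}$. The two closed strands then separate by naturality, so
$$t(hY)=q(h)^{-1}\beta_Y(h)^{-1}t(Y).$$
In (a) this gives $q(\gamma)\beta_Y(\gamma)=1$, while $q(\gamma)^2=b(\gamma,\gamma)=1$. In (b) we have $Y\cong gY^*$, so $t(Y)=q(g)^{-1}\beta_Y(g)t(Y)$. ∎

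Call a group $\Delta$ of invertible objects of a braided fusion category $\mathcal A$ *admissible* if it acts freely on $\operatorname{Irr}\mathcal A$ and $q(\delta)=\beta_Y(\delta)=1$ for all $\delta\in\Delta$ and all simple $Y$. The next lemma is the free case of the quotient construction of Bruguières [Br] and Müger [M]. We include a proof valid in every characteristic.

**Lemma 2.2.** *(a) If $\Delta$ is admissible, there are a braided fusion category $\mathcal A/\Delta$ and a braided tensor functor $\pi:\mathcal A\to\mathcal A/\Delta$ inducing a bijection $(\operatorname{Irr}\mathcal A)/\Delta\to\operatorname{Irr}(\mathcal A/\Delta)$.*

*(b) Let $\Phi:\mathcal A\to\mathcal B$ be a braided tensor functor between braided fusion categories that maps $\operatorname{Irr}\mathcal A$ onto $\operatorname{Irr}\mathcal B$. Then its kernel $\Delta=\{\delta\in\operatorname{Irr}\mathcal A:\Phi\delta\cong\mathbf 1\}$ is admissible, and $\Phi\cong\bar\Phi\pi$ for a braided equivalence $\bar\Phi:\mathcal A/\Delta\to\mathcal B$.*

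*Proof.* (a) The group $\Delta$ spans $\mathcal C(\Delta,1)$. Hence the group algebra $S=\bigoplus_\delta\delta$ is a commutative algebra centralizing $\mathcal A$. Let $\mathcal A/\Delta$ be the braided category of $S$-modules, and put $\pi Y=Y\otimes S$.

For simple $Y$, the summands $\delta Y$ of $\pi Y$ are distinct. A nonzero submodule contains one of them, hence all of them, so $\pi Y$ is simple. Every module is a quotient of a free one. Thus the category is semisimple and $\pi$ is essentially surjective, which also gives rigidity. The identity $\operatorname{Hom}_S(\pi Y,\pi Z)=\operatorname{Hom}(Y,Z\otimes S)$ gives the bijection.

(b) If $\Phi\delta\cong\mathbf 1$, then $\Phi(\delta\otimes\delta^*)$ is simple, so $\delta$ is invertible. Since $\Phi$ is braided, $q(\delta)=\beta_Y(\delta)=1$. For simple $Y,Z$ we have
$$\dim\operatorname{Hom}(\Phi Y,\Phi Z)=\dim\operatorname{Hom}(\mathbf 1,\Phi(Z\otimes Y^*))=\#\{\delta\in\Delta:\delta Y\cong Z\}.$$
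So $\Delta$ acts freely, and its orbits are the fibers of $\Phi$ on simple objects.

On $\mathcal C(\Delta,1)$, the tensor structure of $\Phi$ is a symmetric $2$-cocycle. It is a coboundary because $k^\times$ is divisible. Hence there is an algebra map $\Phi S\to\mathbf 1$. Extension of scalars, $\bar\Phi M=\Phi M\otimes_{\Phi S}\mathbf 1$, is a braided tensor functor with $\bar\Phi\pi\cong\Phi$. It is bijective on simple objects, hence an equivalence. ∎

We need Siehler's theorem in the following form.

**Proposition 2.3** ([TY, Si]). *Let $\mathcal T$ be a braided TY category with simple objects $\Gamma\sqcup\{m\}$, and put $R_{\mathcal T}=R_m$. Then $2\Gamma=0$ and $\operatorname{char}k\neq2$. The function $R_{\mathcal T}:\Gamma\to k^\times$ satisfies (D2), and*
$$(R_{\mathcal T}(0)\,\Sigma R_{\mathcal T})^2=|\Gamma|.\tag{2}$$
*Conversely, if $2\Gamma=0$ and $\operatorname{char}k\ne2$, every such function comes from a braided TY category. This category is unique up to a braided equivalence preserving the labels of simple objects. Moreover,*
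$$q_{\mathcal T}(\gamma)=\beta_m(\gamma)=R_{\mathcal T}(\gamma)^2/R_{\mathcal T}(0)^2=\pm1,\tag{3}$$
*and $\mathcal T$ has a ribbon twist equal to $q_{\mathcal T}$ on $\Gamma$.*

*Proof.* We translate [Si, §§2–3]. The associator is given by a nondegenerate symmetric bicharacter $\chi$ and a scalar $\tau$ with $\tau^2|\Gamma|=1$. A braiding forces $2\Gamma=0$ by [Si, §3.2], which uses no assumption on roots of unity. Hence $\operatorname{char}k\ne2$.

The braidings correspond to pairs $(\sigma,r)$, which are $(\sigma_1,\sigma_3(1))$ in Siehler's notation, such that
$$\sigma(\gamma+\gamma')=\sigma(\gamma)\sigma(\gamma')\chi(\gamma,\gamma'),\qquad r^2=\tau\,\Sigma\sigma.$$
They satisfy $R_{\mathcal T}=r\sigma^{-1}$ and $q_{\mathcal T}=\beta_m=\sigma^2$, and their twists equal $\sigma^2$ on $\Gamma$. Nondegeneracy of $\chi$ gives
$$(\Sigma\sigma)(\Sigma\sigma^{-1})=\sum_{\gamma,\gamma'}\sigma(\gamma)\chi(\gamma,\gamma')=|\Gamma|\neq0.\tag{4}$$
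So the equation for $r$ is equivalent to $R_{\mathcal T}(0)\,\Sigma R_{\mathcal T}=\tau|\Gamma|$. Thus the parameters $(\chi,\tau,\sigma,r)$ correspond bijectively to the functions satisfying (D2) and (2). ∎

## 3. Proof of Theorem A

### 3.1. The models

Let $\mathcal T$ be a braided TY category on $\Gamma$. Let $E$ be a finite abelian group with a subgroup $G\supset\Gamma$ of index two. Let $Q$ be a quadratic form on $E$, with bicharacter $B$, such that for all $\gamma\in\Gamma$
$$Q(\gamma)=q_{\mathcal T}(\gamma),\qquad B(\gamma,e)=\begin{cases}1&e\in G,\\ q_{\mathcal T}(\gamma)&e\notin G.\end{cases}\tag{5}$$
Let $\mathcal T*E\subset\mathcal T\boxtimes\mathcal C(E,Q)$ be the fusion subcategory with simple objects $(\gamma,h)$ for $\gamma\in\Gamma$, $h\in G$, and $(m,e)$ for $e\notin G$.

The group $\Delta=\{(\gamma,\gamma):\gamma\in\Gamma\}$ acts freely on the second coordinate. By (3) and (5) it is admissible. Define
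$$\mathcal M(\mathcal T,E,Q)=(\mathcal T*E)/\Delta.$$
Its invertible objects are identified with $G$ by $(\gamma,h)\mapsto h+\gamma$. Its other simple objects are $X_e=\pi(m,e)$, for $e\in(E\setminus G)/\Gamma$. Since $\pi$ is a braided tensor functor,
$$hX_e=X_{h+e},\qquad X_e\otimes X_f=\bigoplus_{\gamma\in\Gamma}(e+f+\gamma),$$
$$q=Q|_G,\qquad\beta_{X_e}=B(e,\cdot)|_G,\qquad R_{X_e}(2e+\gamma)=Q(e)R_{\mathcal T}(\gamma).\tag{6}$$
So this is a braided generalized TY category.

The invariants of $X_e$ form a datum. Indeed, (5) gives $B(e,h)^2=B(2e+\gamma,h)$ for $h\in G$, and
$$B(e,2e+\gamma)=Q(e)^4q_{\mathcal T}(\gamma)=Q(2e+\gamma).$$
This proves (D1). Condition (D2) is inherited from $R_{\mathcal T}$. Condition (D3) follows from (2), (3) and the last equality. By (6), replacing $e$ by $e+h$ shifts the datum by $h$.

### 3.2. An auxiliary quadratic form

Suppose that $(G,q,D,\beta)$ satisfies (D1), where $D$ is a coset of an arbitrary subgroup $\Gamma$. Comparing (D1) at $g$ and $g+\gamma$ gives
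$$b(\gamma,\cdot)=1,\qquad\beta(\gamma)=q(\gamma)=\pm1\qquad(\gamma\in\Gamma).\tag{7}$$
Choose $g\in D$ and $\rho\in k^\times$ with $\rho^4=q(g)$. Define
$$E=(G\oplus\mathbb Zx)/\langle2x-g\rangle,\qquad Q(h+nx)=q(h)\beta(h)^n\rho^{n^2}.\tag{8}$$
On $G\oplus\mathbb Zx$ this formula is a quadratic form, with bicharacter
$$B(h+nx,h'+n'x)=b(h,h')\beta(h)^{n'}\beta(h')^n\rho^{2nn'}.$$
By (D1),
$$Q(2x-g)=q(g)\beta(g)^{-2}\rho^4=1,$$
$$B(2x-g,h+nx)=b(g,h)^{-1}\beta(g)^{-n}\beta(h)^2\rho^{4n}=1.$$
So $Q$ descends to $E$, which contains $G$ with index two. By (7), condition (5) holds for every $\mathcal T$ with $q_{\mathcal T}=q|_\Gamma$.

### 3.3. Every datum occurs

Given a datum, choose $g$ and $\rho$ as in §3.2, and put $R_{\mathcal T}(\gamma)=\rho^{-1}R(g+\gamma)$. This function satisfies (D2), and (D3) gives (2). Proposition 2.3 provides a category $\mathcal T$. By (3), (D3) and (7),
$$q_{\mathcal T}(\gamma)=q(g+\gamma)/q(g)=q(\gamma).$$
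So $\mathcal M(\mathcal T,E,Q)$ is defined. By (6), its object $X_x$ has the given datum.

### 3.4. Every category is a model

Let $\mathcal C$ be a braided generalized TY category in any characteristic. Let $X$ be a noninvertible simple object, with stabilizer $\Gamma$.

If $Y$ is noninvertible and simple, then $Y\otimes X^*$ contains some $h\in G$, so $Y\cong hX$. We have $X\otimes X^*=\bigoplus_{\gamma\in\Gamma}\gamma$, so $\Gamma\neq0$. The set $D=D_X=\{g:X\cong gX^*\}$ is a coset of $\Gamma$.

By Lemma 2.1(b), (D1) holds for $\beta=\beta_X$. Choose $g$ and $\rho$, and form $(E,Q)$ as in (8). Then $\mathcal C$ is graded by $E/\Gamma$, with $\deg h=h+\Gamma$ and $\deg hX=h+x+\Gamma$.

Call a pair $(Y,e)\in\operatorname{Irr}\mathcal C\times E$ *matched* if $\deg Y=e+\Gamma$. By (1) and (7), matched pairs satisfy
$$\beta_Y(h)=B(e,h)\qquad(h\in G).\tag{9}$$

**Extracting a TY category.** Let $\widetilde{\mathcal C}\subset\mathcal C\boxtimes\mathcal C(E,Q^{-1})$ be the fusion subcategory spanned by the matched pairs. The group $\Delta_G=\{(h,h):h\in G\}$ acts freely on them and has trivial quadratic form. By (9) it is admissible. Put $\mathcal T=\widetilde{\mathcal C}/\Delta_G$, and write $[Y,e]$ for the image of $(Y,e)$.

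Each orbit has a unique representative with second coordinate $0$ or $x$. So the simple objects of $\mathcal T$ are $[\gamma,0]$ for $\gamma\in\Gamma$, and $m=[X,x]$. Moreover,
$$m\otimes m=\bigoplus_\gamma[g+\gamma,g]=\bigoplus_\gamma[\gamma,0].$$
Thus $\mathcal T$ is a braided TY category on $\Gamma$. By Proposition 2.3, $2\Gamma=0$ and $\operatorname{char}k\neq2$. By construction,
$$q_{\mathcal T}=q|_\Gamma,\qquad R_{\mathcal T}(\gamma)=\rho^{-1}R_X(g+\gamma).\tag{10}$$
In particular (5) holds.

**Recovering $\mathcal C$.** Let $\mathcal W\subset\mathcal C\boxtimes\mathcal C(E,1)$ be spanned by the matched pairs. The diagonal of $\mathcal C(E,Q^{-1})\boxtimes\mathcal C(E,Q)$ has trivial quadratic form, so it is braided equivalent to $\mathcal C(E,1)$. This gives a braided tensor functor
$$\mathcal W\to\widetilde{\mathcal C}\boxtimes\mathcal C(E,Q)\to\mathcal T\boxtimes\mathcal C(E,Q),\qquad (Y,e)\mapsto([Y,e],e).$$
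It sends $(h+\gamma,h)$ to $(\gamma,h)$, and $(hX,h+x)$ to $(m,h+x)$. This is a bijection from $\operatorname{Irr}\mathcal W$ onto $\operatorname{Irr}(\mathcal T*E)$. Hence it is a braided equivalence $\mathcal W\simeq\mathcal T*E$.

The forgetful functor $\mathcal C(E,1)\to\mathrm{Vec}$ is braided. It gives a braided tensor functor $\mathcal W\to\mathcal C$ with $(Y,e)\mapsto Y$. Combining the two, we obtain a braided tensor functor
$$\mathcal T*E\to\mathcal C,\qquad(\gamma,h)\mapsto h+\gamma,\qquad(m,h+x)\mapsto hX.$$
It maps simple objects onto simple objects, and its kernel is $\Delta$. Lemma 2.2(b) gives a braided equivalence
$$\mathcal M(\mathcal T,E,Q)\simeq\mathcal C,\qquad h\mapsto h,\qquad X_x\mapsto X.\tag{11}$$
Together with §§3.1 and 3.3, this proves part 1, the shift formula in part 3, and the statement about characteristic $2$.

### 3.5. Equivalences

A braided equivalence taking $X$ to $X'$ induces an isomorphism of data.

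Conversely, let $\varphi$ be an isomorphism of data. Apply §3.4 with the choices $(g,\rho)$ for $\mathcal C$ and $(\varphi g,\rho)$ for $\mathcal C'$. By (8), $\varphi$ extends to an isometry $E\to E'$ with $x\mapsto x'$. By (10) and Proposition 2.3, $\varphi|_\Gamma$ lifts to a braided equivalence $\mathcal T\to\mathcal T'$. We obtain a braided equivalence $\mathcal T*E\to\mathcal T'*E'$ carrying $\Delta$ to $\Delta'$. By Lemma 2.2(b) and (11), it induces a braided equivalence $\mathcal C\to\mathcal C'$ that realizes $\varphi$ and takes $X$ to $X'$.

For uniqueness, we must show that a braided autoequivalence fixing every simple object is isomorphic to the identity. We may assume that its underlying functor is the identity. The fusion rules are multiplicity free, so its tensor structure consists of scalars $J(Y,Z;W)$ for simple $W\subset Y\otimes Z$. We omit $W$ when $Y\otimes Z$ is simple.

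Compatibility with the braiding makes $J$ symmetric in $Y$ and $Z$. Up to monoidal isomorphism, we may divide $J$ by any coboundary $\lambda(Y)\lambda(Z)/\lambda(W)$.

On $G$, $J$ is a symmetric $2$-cocycle, so we may assume that $J=1$ there. Coherence then gives
$$J(h+h',Y)=J(h,h'Y)\,J(h',Y).$$
Hence $\gamma\mapsto J(\gamma,X)$ is a character of $\Gamma$. Extend it to a character $\lambda$ of $G$, and put $\lambda(hX)=\lambda(h)/J(h,X)$. By the displayed identity, this is well defined and its coboundary at $(h,h'X)$ is $J(h,h'X)$. So we may assume that $J=1$ whenever one of its first two arguments is invertible.

For noninvertible $Y$ and $Z$, coherence now gives $J(hY,Z;h+w)=J(Y,Z;w)$. Taking $h\in\Gamma$ shows that $J(Y,Z;w)$ is independent of $w$. General $h$ and symmetry then show that it is a constant. This constant is removed by taking $\lambda=1$ on $G$ and $\lambda$ equal to a fixed square root of the constant elsewhere. This proves parts 2 and 3.

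### 3.6. Ribbon structures

Give $\mathcal T$ the twist from Proposition 2.3, and give $\mathcal C(E,Q)$ the ribbon twist $Q$. The product twist is trivial on $\Delta$. Since $\Delta$ centralizes $\mathcal T*E$, the twist is constant on $\Delta$-orbits. It therefore descends to a ribbon twist on $\mathcal C$.

Ribbon twists form a torsor over the $\pm1$-valued characters of the universal grading group. The $E/\Gamma$-grading is faithful, and its trivial component is $\mathcal C_{\rm ad}$. So the universal grading group is $E/\Gamma=U$. This proves part 4 and completes the proof of Theorem A. ∎

### 3.7. Proof of Corollary C

For any datum, (D2), (D3) and (7) give $\chi(\gamma,\gamma)=q(\gamma)$. If $\gamma=2h$, then $q(\gamma)=q(h)^4=b(\gamma,h)=1$. So if $\Gamma\subset2G$, then $\chi$ is alternating and $|\Gamma|$ is a square. This proves necessity.

For sufficiency, choose a character $\varepsilon:G\to\{\pm1\}$ as follows. Take it trivial if $|\Gamma|$ is a square. Otherwise take it nontrivial on $\Gamma$, which is possible because $\Gamma\not\subset 2G$. Put $q=\beta=\varepsilon$, so that (D1) holds.

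The group $\Gamma\cap\ker\varepsilon$ has even rank. Choose a symplectic form on it, and add an orthogonal nondegenerate line if $\varepsilon|_\Gamma\ne1$. This gives a nondegenerate symmetric $\chi$ on $\Gamma$ with $\chi(\gamma,\gamma)=\varepsilon(\gamma)$.

Since $\chi$ is a symmetric cocycle, there is a function $\sigma$ with $\sigma(\gamma+\gamma')=\sigma(\gamma)\sigma(\gamma')\chi(\gamma,\gamma')$. Then $\sigma^2=\varepsilon|_\Gamma$, and $\Sigma\sigma\ne0$ by (4). Fix $g\in D$ and choose $r$ with $r^4(\Sigma\sigma)^2=|\Gamma|\varepsilon(g)$. The function $R(g+\gamma)=r\sigma(\gamma)$ satisfies (D2) and (D3), so Theorem A applies. ∎

## 4. Proof of Theorem B

From now on $\operatorname{char}k=0$.

### 4.1. De-equivariantization

We use two standard facts; see [DGNO, §4] and [EGNO, §§4.15 and 8.23].

**(E1)** Let $\Gamma\subset G$ be a subgroup with $q(\gamma)=\beta_Y(\gamma)=1$ for all $\gamma\in\Gamma$ and all simple $Y$. Put $K=\operatorname{Hom}(\Gamma,k^\times)$. Then $\mathcal C\simeq\mathcal B^K$ for a braided fusion category $\mathcal B$ with a braided $K$-action, with $\Gamma$ spanning $\operatorname{Rep}K$. The category $\mathcal B$ with its action is determined up to equivalence. The forgetful functor $\Phi:\mathcal C\to\mathcal B$ satisfies
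$$\dim\operatorname{Hom}(\Phi Y,\Phi Z)=\sum_{\gamma\in\Gamma}\dim\operatorname{Hom}(\gamma Y,Z).$$

**(E2)** Let $v\in\operatorname{Irr}\mathcal B$ have stabilizer $K_v$. The simple objects of $\mathcal B^K$ over the orbit of $v$ correspond to the irreducible projective representations of $K_v$ with a certain class $\alpha_v\in H^2(K_v,k^\times)$. This class is the obstruction to making $v$ equivariant under $K_v$. For a representation of dimension $\mu$, the image under $\Phi$ is $\mu$ copies of the sum of the orbit.

**Lemma 4.1.** *Let $X$ be a noninvertible simple object of $\mathcal C$ of integer dimension. Suppose that every noninvertible simple object has the form $hX$ or $hX^*$, and that the stabilizer $\Gamma$ of $X$ satisfies the hypothesis of (E1).*

*(a) $\mathcal B$ is pointed, say $\mathcal B=\mathcal C(A,q_A)$. The images of the invertible objects of $\mathcal C$ form a subgroup $A_0\cong G/\Gamma$, fixed pointwise by $K$. The noninvertible simple objects of $\mathcal C$ correspond bijectively to the $K$-orbits in $A\setminus A_0$.*

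*(b) If $V\subset A$ is a simple $K$-submodule with nontrivial action, then $K$ acts faithfully on $V$.*

*Proof.* (a) By (E1), the objects $\Phi h$ form a group $A_0\cong G/\Gamma$. They are equivariant, hence fixed by $K$. If $Y$ is noninvertible, then $\Gamma$ fixes $Y$. So $\Phi Y$ has no summand in common with $\Phi Z$ for any other simple $Z$. This gives the bijection with the $K$-orbits in $\operatorname{Irr}\mathcal B\setminus A_0$.

Let $v$ be a simple summand of $\Phi X$, and put $\delta=\operatorname{FPdim}v$. Every simple object outside $A_0$ is obtained from $v$ using $K$, $A_0$ and duality, so it has dimension $\delta$. Thus $\delta$ is rational, hence an integer.

If $\Phi h\otimes v\cong v$, then $\Phi(hX)$ and $\Phi X$ share a summand, so $h\in\Gamma$. Hence the only summand of $v\otimes v^*$ in $A_0$ is one copy of $\mathbf 1$. It follows that $\delta^2\equiv1\pmod\delta$, so $\delta=1$.

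(b) Since $K$ is abelian, $V$ is isomorphic to a quotient field of $\mathbb Z[K]$, with $K$ acting by multiplication. So every nonzero $v\in V$ has stabilizer equal to the kernel $K_1$ of the action. In particular $v\notin A_0$.

The obstruction classes for $K_1$ define a map $\alpha:V\to H^2(K_1,k^\times)$. It is a homomorphism, because one can tensor the chosen isomorphisms $\kappa(v)\to v$. It is $K$-invariant, because $K$ is abelian and so acts by $K_1$-equivariant functors.

For $\kappa\notin K_1$ we have $V=(\kappa-1)V$, so $\alpha$ is trivial. By (E2), there are $|K_1|$ simple objects over the orbit of a nonzero $v\in V$. By (a) there is exactly one. Thus $K_1=1$. ∎

### 4.2. The categories $\mathcal N(\mathbb F,\omega)$

Let $|\mathbb F|\geq3$. An $\mathbb F^\times$-invariant quadratic form on $\mathbb F$ has a constant value $\omega$ away from $0$. For $v\neq0$, the character $b(v,\cdot)$ then equals $\omega^{-1}$ at every $w\notin\{0,-v\}$.

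- If $|\mathbb F|\ge5$, these $w$ make up more than half of the group. So the character is trivial and $\omega=1$.
- If $|\mathbb F|=4$, the character has values $\pm1$, so $\omega^2=1$.
- If $|\mathbb F|=3$, the identity $q(2v)=q(v)^4$ gives $\omega^3=1$.

Conversely, each allowed pair gives a quadratic form. The nontrivial ones are $\omega^{v^2}$ on $\mathbb Z/3$ and $(-1)^{u^2+uv+v^2}$ on $(\mathbb Z/2)^2$.

The braided autoequivalences of $\mathcal C(\mathbb F,q_\omega)$ form a categorical group. Its isomorphism classes are the isometries, and the automorphism group of its unit is $\widehat{\mathbb F}=\operatorname{Hom}(\mathbb F,k^\times)$. The obstruction to lifting the multiplication action of $\mathbb F^\times$ lies in $H^3(\mathbb F^\times,\widehat{\mathbb F})$, and the lifts form a torsor over $H^2(\mathbb F^\times,\widehat{\mathbb F})$. Both groups vanish because the orders are coprime. So $\mathcal N(\mathbb F,\omega)$ is well defined.

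By (E2), its simple objects are the characters of $\mathbb F^\times$ and one object of dimension $|\mathbb F|-1$. The characters have $q=1$ and centralize every object. By dimensions, the noninvertible object occurs $|\mathbb F|-2\geq1$ times in its square. These are the integral braided near-group categories that are not TY, as found in [T1].

### 4.3. The classification

Let $\mathcal C$ be as in Theorem B. The noninvertible simple objects $Y$ have a common dimension $d$ and a common stabilizer $\Gamma$. The object $Y\otimes Y^*$ is independent of $Y$, and every product of two noninvertible simple objects is a translate of it.

Since $\mathcal C$ is not generalized TY, $Y\otimes Y^*$ has a noninvertible simple summand $X$. Hence $d^2=|\Gamma|+ld$ for an integer $l\ge1$. Since $\operatorname{FPdim}\mathcal C=|G|+[G:\Gamma]d^2$ is an integer, $d$ is rational, hence an integer.

By (1), $\beta_X=1$. Lemma 2.1(a) gives $q(\gamma)=1$ and $b(\gamma,\cdot)=1$ for $\gamma\in\Gamma$, so also $\beta_{hX}(\gamma)=1$. Thus Lemma 4.1 applies.

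**The field.** Let $O\subset A$ be the orbit corresponding to $X$, with $|O|=n$ and multiplicity $\mu$ as in (E2). Then $d=n\mu$, and $|\Gamma|=\dim\operatorname{End}(\Phi X)=n\mu^2$. Since $d^2>|\Gamma|$, we have $n\ge2$.

The translates $a+O$, for $a\in A_0$, correspond to the distinct objects $hX$. So they partition $A\setminus A_0$. Therefore $A/A_0$ has $n$ nonzero elements, and $K$ permutes them transitively. It is a simple $K$-module, so it is isomorphic to a quotient field $\mathbb F$ of $\mathbb Z[K]$. The map $K\to\mathbb F^\times$ is surjective, and $|\mathbb F|=n+1\geq3$.

Choose $\kappa\in K$ with image different from $1$. The map $\kappa-1$ kills $A_0$ and is bijective on $A/A_0$. Hence
$$A=A_0\oplus V,\qquad V=(\kappa-1)A\cong\mathbb F.$$
By Lemma 4.1(b), $K\to\mathbb F^\times$ is an isomorphism. Dualizing gives $\iota:\operatorname{Hom}(\mathbb F^\times,k^\times)\cong\Gamma\subset G$, and we have $q(h+\iota\psi)=q(h)$.

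**The adjoint subcategory.** By §4.2, the subcategory $\mathcal N=\mathcal C(V,q_A|_V)^K$ of $\mathcal C$ is equivalent to $\mathcal N(\mathbb F,\omega)$ for an allowed pair. Its invertible objects are $\Gamma$. If $Y$ is its noninvertible simple object, then $X\subset Y\otimes Y^*$ lies in $\mathcal N$. So $Y=X$ and $\mathcal N=\mathcal C_{\rm ad}$.

**Reconstruction.** Since $\beta_X=1$ and $b(\Gamma,G)=1$, the category $\mathcal N$ centralizes the pointed subcategory $\mathcal C(G,q)$. The tensor product is therefore a braided tensor functor
$$\mathcal N\boxtimes\mathcal C(G,q)\to\mathcal C.$$
It maps simple objects onto simple objects, with kernel $\{(\psi,-\iota\psi)\}$. Lemma 2.2(b) gives the description in Theorem B.

Conversely, for any tuple $(\mathbb F,\omega,G,q,\iota)$ as in the theorem, the group $\{(\psi,-\iota\psi)\}$ is admissible. The quotient has pointed part $\mathcal C(G,q)$, one orbit of noninvertible simple objects, and adjoint subcategory $\mathcal N(\mathbb F,\omega)$. So it is an integral generalized near-group category that is not generalized TY.

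The quotient determines the tuple. It determines $(G,q)$ and $\Gamma$. De-equivariantizing its adjoint subcategory by $\Gamma$ returns $\mathcal C(\mathbb F,q_\omega)$ with its $K$-action. This determines $\omega$. It also determines the field, as the image of $\mathbb Z[K]$ in the endomorphisms of the underlying group, and hence determines $\iota$. Finally, isomorphic tuples give equivalent categories, by the uniqueness of the action in §4.2. ∎

## 5. Proof of Theorem D

Let $X\not\cong X^*$ be the two noninvertible simple objects. Either $G$ fixes both or it exchanges them.

### 5.1. $G$ fixes $X$

Then $X\otimes X$ has no invertible summand, since $X\not\cong gX^*$ for all $g\in G$. So $\operatorname{FPdim}X$ is an integer, and $\beta_X^2=\beta_X^{\pm1}$ by (1). By Lemma 2.1(a), $b=1$ and $\beta_X=q$ has values $\pm1$. Hence $\beta_X=q=1$.

Lemma 4.1 applies with $\Gamma=G$ and $A_0=0$. It gives $A\setminus\{0\}=O\sqcup(-O)$ for a $K$-orbit $O$. So $A$ is a simple $K$-module, isomorphic to a field $\mathbb F$. The image of $K$ is a subgroup of index two in $\mathbb F^\times$ that does not contain $-1$. Thus $N=|\mathbb F|\equiv3\pmod4$.

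If $N\geq7$, Lemma 4.1(b) shows that $G\cong K$ is cyclic of order $(N-1)/2$.

If $N=3$, then $K$ fixes $A$ pointwise. For $v\ne0$ we have $\alpha_v^3=1$. By Lemma 4.1(a) and (E2), $K$ has exactly one irreducible projective representation of class $\alpha_v$. So the alternating form of $\alpha_v$ is nondegenerate, and its values are cube roots of unity. Hence $G\cong K\cong(\mathbb Z/3)^{2j}$. Here $j\geq1$ because $X$ is noninvertible.

These groups are realized by the representation categories of $\mathbb F\rtimes(\mathbb F^\times)^2$ and of the extraspecial groups of order $3^{2j+1}$. In both cases $|G|$ is odd.

### 5.2. $G$ exchanges $X$ and $X^*$

Then $\mathcal C$ is a generalized near-group category. The categories in Theorem B and in Schopieray's theorem all have a self-dual noninvertible simple object. So $\mathcal C$ is generalized TY, with $[G:\Gamma]=2$ and $D=G\setminus\Gamma$. Conversely, every such datum gives a category of the required kind.

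Write $\Gamma\cong(\mathbb Z/2)^n$, with $n\ge1$. The element $z=2g\in\Gamma$ is independent of $g\in D$. We have $G\cong(\mathbb Z/2)^{n+1}$ if $z=0$, and $G\cong\mathbb Z/4\times(\mathbb Z/2)^{n-1}$ otherwise.

By (7), condition (D1) now says exactly that $\beta=q$ is a $\pm1$-valued character of $G$. Shifts by $\Gamma$ are trivial. A shift by an element of $D$ replaces $R(g)$ by $R(g+z)=R(-g)$, so it is induced by the automorphism $-1$ of $G$. By Theorem A, it remains to count data up to isomorphism.

Fix $s=\sqrt{|\Gamma|}$. Put $\theta=\Sigma R/s$ and $R_0=R/\theta$, so that $\Sigma R_0=s$. For each nondegenerate symmetric $\chi$, solutions of (D2) with sum $s$ exist, by (4). Two solutions of (D2) differ by a constant times a character of $\Gamma$. Since $\chi$ is nondegenerate, one is a constant multiple of a translate of the other. So $R_0$ is determined by $\chi$ up to translation of $D$ by $\Gamma$.

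Each such translation extends to an automorphism of $G$ fixing $\Gamma$ pointwise. Also, each isomorphism $(\Gamma,z)\to(\Gamma',z')$ extends to an isomorphism $G\to G'$. The form $q$ must be given by
$$q(\gamma)=\chi(\gamma,\gamma)\quad(\gamma\in\Gamma),\qquad q(g)=\theta^4R_0(g)^2\quad(g\in D),$$
where the second equation is (D3). These formulas define a $\pm1$-valued character exactly when $\chi(z,z)=1$ and $\theta^8R_0(g)^4=1$. Since $R_0^4$ is constant on $D$, there are exactly eight values of $\theta$.

Both $\theta$ and the class of $(\Gamma,\chi,z)$ are invariants of the datum. So the number of categories is eight times the number of isomorphism classes of triples $(\Gamma,\chi,z)$ with $\chi(z,z)=1$.

A nondegenerate symmetric bilinear form over $\mathbb F_2$ is either symplectic or has an orthonormal basis. So for $z=0$ there is one triple if $n$ is odd, and there are two if $n$ is even.

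For $z\neq0$ there are two cases.

- Suppose that some $y$ has $\chi(y,y)=1$ and $\chi(y,z)=-1$. Then $\langle y,z\rangle$ is a symplectic plane, and the triple is determined by its orthogonal complement. This gives one triple if $n=2$ or if $n\ge3$ is odd. It gives two if $n\geq4$ is even, distinguished by whether $\chi$ is alternating.
- Otherwise the nontrivial character $\chi(z,\cdot)$ is trivial on the kernel of $\gamma\mapsto\chi(\gamma,\gamma)$, so the two characters agree. Then $\chi$ has an orthonormal basis, and $z$ is the sum of that basis. The condition $\chi(z,z)=1$ says that $n$ is even. This gives one triple for each even $n$.

So for $z\ne0$ the number of triples is $0$ for $n=1$, $2$ for $n=2$, $1$ for odd $n\ge3$, and $3$ for even $n\geq4$. Multiplying by eight gives the stated counts, with $j=n$ if $z=0$ and $j=n-1$ otherwise. ∎
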